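\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Baire}{{\IN^\IN}}
\newcommand{\Cantor}{{2^\IN}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\In}{\subseteq}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\C}{\mathsf{C}}
\newcommand{\UC}{\mathsf{UC}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\NON}{\mathsf{NON}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\DIS}{\mathsf{DIS}}
\newcommand{\TDINC}{\mathsf{TDINC}}
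\newcommand{\TDDEC}{\mathsf{TDDEC}}
\newcommand{\AbsC}{\mathsf{AbsC}}
\newcommand{\SC}{{\Sigma^1_1\mbox{-}\C_\IN}}
\newcommand{\ZFCm}{\mathsf{ZFC}^-}
\newcommand{\Lim}{\mathrm{lim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\lW}{<_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\nleqW}{\not\leq_{\mathrm{W}}}
\newcommand{\leqC}{\leq^*_{\mathrm{W}}}
\newcommand{\equivC}{\equiv^*_{\mathrm{W}}}
\newcommand{\nleqC}{\not\leq^*_{\mathrm{W}}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\lT}{<_{\mathrm{T}}}
\newcommand{\equivT}{\equiv_{\mathrm{T}}}

\title{Infinite Loops, Fixed Points and Dependent Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The infinite loop of a problem in Weihrauch complexity permits infinitely many consecutive calls of that problem.
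Brattka proved that choice on Cantor space and choice on Baire space are fixed points of this operator, while choice on the natural numbers and the limit map are not.
We determine, up to an oracle, the infinite loop of closed choice on every analytic metrizable space, and we show that unique choice on Baire space is the least fixed point above $\LPO$.
In all these cases, closure under infinite loops amounts to closure under while loops and parallelization.
Our main result is that this criterion is false in general: an infinite loop cannot be simulated by any well-founded nesting of compositions and parallelizations.
This happens for the non-computability problem, for a large class of further problems on Turing degrees, and for $\Sigma^1_1$-choice on the natural numbers.
It strengthens separations due to Uftring and to Angl\`es d'Auriac and Kihara.
The main tools are a coding lemma based on splittings and an overspill argument in $\omega$-models.
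\end{abstract}

\maketitle

\section{Introduction}

This article is about subroutines that can be used in an infinite loop without any gain in computational power.
The setting is Weihrauch complexity~\cite{BGP21}, where $f\leqW g$ means that the problem $f$ can be solved with one call of the problem $g$.
Repeated calls are modeled by operators.
The \emph{parallelization} $\widehat{f}$ permits countably many independent calls of $f$~\cite{BG11}.
The \emph{diamond} $f^\diamond$ permits finitely many consecutive calls, as in a while loop~\cite{NP18,Wes21}.
The \emph{infinite loop} $f^\infty$, introduced by Brattka~\cite{Bra26}, permits an infinite sequence of calls, each of which may depend on the earlier answers.
We say that $f$ is \emph{closed under infinite loops} if $f^\infty\leqW f$.

Let $\C_X$ denote closed choice on a space $X$. The main theorem of~\cite{Bra26} states that
\begin{equation}\label{eq:source}
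\C_\Cantor^\infty\equivW\C_\Cantor,\qquad \C_\Baire^\infty\equivW\C_\Baire,\qquad
\C_\IN\lW\Lim\equivW\C_\IN^\infty\lW\Lim^\infty.
\end{equation}
Our first result extends the three computations to all analytic spaces, and hence to all Borel subsets of Polish spaces.
The symbols $\leqC$ and $\equivC$ refer to Weihrauch reducibility relative to some oracle.

\begin{thm}[Infinite loops of choice]\label{thm:choice}
Let $X$ be an analytic metrizable space with at least two points. Then
\[
\C_X^\infty\equivC\widehat{\C_X}\equivC
\begin{cases}
\C_\Cantor & \text{if $X$ is compact,}\\
\Lim & \text{if $X$ is $\sigma$-compact, but not compact,}\\
\C_\Baire & \text{if $X$ is not $\sigma$-compact.}
\end{cases}
\]
In particular, $\C_X^\infty\equivC\C_X$ if and only if $X$ is either uncountable and compact, or not $\sigma$-compact.
\end{thm}

The second result extends the two strict inequalities in~\eqref{eq:source} to all problems that lie above $\LPO$, but not above unique choice $\UC_\Baire$.

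\begin{thm}[Gap]\label{thm:gap}
$\UC_\Baire$ is the least problem above $\LPO$ that is closed under infinite loops.
\end{thm}

These two theorems follow quickly from~\cite{Bra26} and classical tools. They also suggest a general criterion.
Call a problem \emph{stable} if it has a computable instance and is closed under composition and parallelization.
The stable problems are exactly the fixed points of $f\mapsto\widehat{f^\diamond}$, and every problem with a computable instance that is closed under infinite loops is stable.
The converse holds for single-valued problems on Baire space and for all five classes of problems tabulated in~\cite{Bra26}. It also holds for the choice problems in Theorem~\ref{thm:choice}.

\begin{question}\label{question}
Is every stable problem closed under infinite loops?
\end{question}

This is a Weihrauch analogue of the question whether countable choice implies dependent choice.
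It is also the fixed point version of \cite[Question~1.2]{Bra26}, which asks when $\widehat{f^\diamond}\equivW f^\infty$ holds.
We will see that above each $f$ with a computable instance there is a least stable problem $f^\square$. It permits arbitrary well-founded nestings of compositions and parallelizations.
So Question~\ref{question} asks whether $f^\infty\leqW f^\square$ always holds.

The answer is negative. Let $\NON$ be the problem of finding a sequence that is not computable from the input.
Let $\TDINC$ and $\TDDEC$ be the problems of finding a strictly increasing and a strictly decreasing infinite chain of Turing degrees above the input, respectively.
We call a problem \emph{cofinal} if the solutions of each instance include all members of a cofinal set of Turing degrees.

\begin{thm}[Stability and infinite loops]\label{thm:main}
The following hold.
\begin{enumerate}
\item $\TDINC\nleqC f^\square$ for every cofinal problem $f$, and also for $f=\TDDEC$.
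\item The stable problem $\NON^\square\lW\C_\Cantor$ is not closed under infinite loops.
\item There is a stable problem $\AbsC$ above $\SC$ such that
\[\UC_\Baire\lW\AbsC\lW\AbsC^\infty\equivW\C_\Baire.\]
\end{enumerate}
\end{thm}

Figure~\ref{fig:closure} shows the resulting closure properties.

\begin{figure}[htb]
\centering
\begin{tabular}{l|ccc|l}
{\bf cone of} & {\bf while} & {\bf parallel} & {\bf infinite} & {\bf reference}\\\hline
$\NON^\square$ & $+$ & $+$ & $-$ & Theorem~\ref{thm:main}\\
$\C_\Cantor$ & $+$ & $+$ & $+$ & \cite{Bra26}\\
$\C_\IR$ & $+$ & $-$ & $-$ & \cite{BBP12}, Proposition~\ref{prop:intervals}\\
$\Lim$ & $-$ & $+$ & $-$ & \cite{Bra26}\\
$\UC_\Baire$ & $+$ & $+$ & $+$ & \cite{Bra26}\\
$\AbsC$ & $+$ & $+$ & $-$ & Theorem~\ref{thm:main}\\
$\C_\Baire$ & $+$ & $+$ & $+$ & \cite{Bra26}
\end{tabular}
\caption{Closure ($+$) and non-closure ($-$) of lower cones.}
\label{fig:closure}
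\end{figure}

The closest earlier separations do not address iterations of $f\mapsto\widehat{f^\diamond}$.
Brattka constructed a problem with $\widehat{f^\diamond}\lW f^\infty$ \cite[Example~6.2]{Bra26}. He conjectured that $\NON$ is another example and that $\TDINC\nleqW\TDDEC$.
A footnote in~\cite{Bra26} reports that Uftring has proved both conjectures.
We have not seen his proof. The two statements are special cases of our results and should be credited to him.
Angl\`es d'Auriac and Kihara~\cite{AK21} proved $\widehat{\SC}\lW\C_\Baire$, using a theorem of Harrington on jump hierarchies.
Theorem~\ref{thm:main}(3) replaces their single parallel round by arbitrary well-founded nestings, with a different proof.

We do not characterize all problems with $\widehat{f^\diamond}\equivW f^\infty$.
We do settle this question, up to an oracle, for two classes.
For choice on analytic spaces the equivalence always holds.
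For monotone Borel problems on Turing degrees with upward closed solution sets it holds only in the continuous case (Corollary~\ref{cor:dichotomy}).

The article is organized as follows.
Section~\ref{sec:stable} fixes notation and introduces $f^\square$.
Theorems~\ref{thm:choice} and~\ref{thm:gap} are proved in Section~\ref{sec:choice}.
Section~\ref{sec:analytic} treats analytic choice and proves Theorem~\ref{thm:main}(3).
Section~\ref{sec:coding} contains the coding lemma, and Section~\ref{sec:degrees} uses it to prove the remaining parts of Theorem~\ref{thm:main}.

\section{Infinite loops and stable problems}
\label{sec:stable}

In this section we recall the operators and construct the least stable problem above a given one.
A \emph{problem} is a multivalued map $f:\In\Baire\mto\Baire$ with non-empty values on its domain.
Problems on other represented spaces are identified with the corresponding problems on names.
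We write $f\leqW g$ if there are computable $H,K$ such that $K(p)\in\dom(g)$ and $H\langle p,y\rangle\in f(p)$ for all $p\in\dom(f)$ and $y\in g(K(p))$.
If $H,K$ are only required to be computable relative to some oracle, we write $f\leqC g$.
A problem is \emph{pointed} if it has a computable instance.

We use the tupling functions given by
\[
\langle p,q\rangle(2n)=p(n),\quad\langle p,q\rangle(2n+1)=q(n),\quad
\langle p_0,p_1,\dots\rangle(2^k(2n+1)-1)=p_k(n).
\]
For $i\in\IN$, the sequence $ip$ is $p$ with $i$ put in front.
By $\U_q$ we denote the partial continuous function with code $q\in\Baire$, and by $\J(p)=p'$ the Turing jump.

The parallelization $\widehat{f}$ maps $\langle p_0,p_1,\dots\rangle$ to the set of all $\langle y_0,y_1,\dots\rangle$ with $y_k\in f(p_k)$.
The compositional product $f\star g$ allows a call of $g$ followed by a call of $f$.
By the smn-theorem, $g\star g$ is equivalent to the problem
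\[g_2\langle q,p\rangle:=\{\langle x,y\rangle:x\in g(p),\ y\in g(\U_q(x))\},\]
which is defined if $p\in\dom(g)$ and $\U_q(x)\in\dom(g)$ for all $x\in g(p)$.

Let $\step_f\langle q,p\rangle:=\{\U_q(y):y\in f(p)\}$, defined if $p\in\dom(f)$ and $f(p)\In\dom(\U_q)$.
A \emph{run} is a finite or infinite sequence with $q_{i+1}\in\step_f(q_i)$ for all $i$.
The problem $f^\infty$ asks for an infinite run from $q_0$, provided that no finite run from $q_0$ leaves $\dom(\step_f)$.
The problem $f^\diamond$ asks for the first $q_k$ with $q_k(0)=0$ on some run from $q_0$, provided that every maximal run reaches such a term.

The problems on Turing degrees that we consider are
\begin{align*}
\NON(p)&:=\{q:q\not\leqT p\},\\
\TDINC(p)&:=\{\langle p_0,p_1,\dots\rangle:p\lT p_0\lT p_1\lT\dots\},\\
\TDDEC(p)&:=\{\langle p_0,p_1,\dots\rangle:(\forall i)\;p\lT p_{i+1}\lT p_i\}.
\end{align*}
The problem $\SC$ asks for the index of an ill-founded tree in a given sequence of trees on $\IN$ that contains one.
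For the other standard problems we refer to~\cite{BGP21}. We use the following known results.

\begin{fact}\label{fact}
Let $f,g$ be problems.
\begin{enumerate}
\item $f\leqW g$ implies $f^\infty\leqW g^\infty$ \cite[Proposition~4.1]{Bra26}.
\item $\widehat{f}\leqW\widehat{f^\diamond}\leqW f^\infty$ for pointed $f$ \cite[Proposition~4.2]{Bra26}.
\item $\C_\Cantor$, $\UC_\Baire$ and $\C_\Baire$ are closed under infinite loops \cite[Corollary~5.4]{Bra26}.
\item $\NON^\infty\equivW\TDINC$ \cite[Proposition~6.6]{Bra26}.
\item If $g$ is pointed and $g\star g\leqW g$, then $g^\diamond\leqW g$ \cite{Wes21}.
\item $\widehat{\C_2}\equivW\C_\Cantor$, $\widehat{\LPO}\equivW\widehat{\C_\IN}\equivW\Lim\equivW\J$ and $\C_\IR\equivW\C_{\IN\times\Cantor}$ \cite{BG11,BBP12}.
\end{enumerate}
\end{fact}

The next lemma says that a loop may remember its entire history.
The function $K$ in it takes coded finite lists of elements of $\Baire$ as arguments.

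\begin{lem}[Programming loops]\label{lem:program}
Let $K$ be computable. Call a finite or infinite sequence $(y_i)$ \emph{admissible} for $p$ if $y_i\in f(K(p,y_0,\dots,y_{i-1}))$ for all $i$.
Let $h$ be the problem of finding an infinite admissible sequence, defined for those $p$ for which $K(p,y_0,\dots,y_{n-1})\in\dom(f)$ for all finite admissible sequences.
Then $h\leqW f^\infty$.
\end{lem}
\begin{proof}
The injective recursion theorem \cite[Theorem~2.4]{Bra26} yields a total computable $R$ with a computable left inverse such that
$\U_{R(s)}(y)=\langle R(s,y),K(s,y)\rangle$ for all lists $s$ and all $y$ for which $K(s,y)$ is defined.
The terms of a run from $\langle R(p),K(p)\rangle$ have the form $\langle R(s),K(s)\rangle$, where $s$ ranges over the initial parts of $p,y_0,y_1,\dots$ for an admissible sequence $(y_i)$.
The left inverse of $R$ recovers this sequence.
\end{proof}

Since $p$ can include an oracle, the lemma shows that Fact~\ref{fact}(1) also holds for $\leqC$.

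\begin{defi}[Stability]
A problem $g$ is \emph{stable} if it is pointed, $g\star g\leqW g$ and $\widehat{g}\leqW g$.
\end{defi}

By Fact~\ref{fact}(5), $g$ is stable if and only if $\widehat{g^\diamond}\equivW g$.
By Fact~\ref{fact}(2), every pointed problem that is closed under infinite loops is stable.
The following construction is a least fixed point in the style of Westrick~\cite{Wes21}. Pradic and Price~\cite{PP26} give a general account of operators defined by such fixed points.

\begin{defi}[Stable hull]
The problem $f^\square$ is generated inductively by three rules.
\begin{itemize}
\item[(S1)] If $p\in\dom(f)$, then $0p\in\dom(f^\square)$ and $f^\square(0p):=f(p)$.
\item[(S2)] If $p_k\in\dom(f^\square)$ for all $k$, then $1\langle p_0,p_1,\dots\rangle\in\dom(f^\square)$. Its solutions are all $\langle x_0,x_1,\dots\rangle$ with $x_k\in f^\square(p_k)$.
\item[(S3)] If $p\in\dom(f^\square)$ and $\U_q(x)\in\dom(f^\square)$ for all $x\in f^\square(p)$, then $2\langle q,p\rangle\in\dom(f^\square)$. Its solutions are all $\langle x,y\rangle$ with $x\in f^\square(p)$ and $y\in f^\square(\U_q(x))$.
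\end{itemize}
The \emph{rank} of an instance is the ordinal stage at which it is generated.
\end{defi}

\begin{prop}[Stable hull]\label{prop:hull}
If $f$ is pointed, then $f^\square$ is the least stable problem above $f$. In particular, $\widehat{f^\diamond}\leqW f^\square$.
\end{prop}
\begin{proof}
The three rules show that $f$, $\widehat{f^\square}$ and $(f^\square)_2$ reduce to $f^\square$. So $f^\square$ is stable and above $f$.

Let $g$ be stable with $f\leqW g$. Let $(H_0,K_0)$, $(H_1,K_1)$ and $(H_2,K_2)$ reduce $f$, $\widehat{g}$ and $g_2$, respectively, to $g$.
By the recursion theorem there are computable $H,K$ that satisfy the following equations whenever the right-hand sides are defined.
\begin{itemize}
\item For $s=0p$, we have $K(s)=K_0(p)$ and $H\langle s,z\rangle=H_0\langle p,z\rangle$.
\item For $s=1\langle p_0,p_1,\dots\rangle$, let $t:=\langle K(p_0),K(p_1),\dots\rangle$. Then $K(s)=K_1(t)$ and
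$H\langle s,z\rangle=\langle H\langle p_0,z_0\rangle,H\langle p_1,z_1\rangle,\dots\rangle$, where $\langle z_0,z_1,\dots\rangle=H_1\langle t,z\rangle$.
\item For $s=2\langle q,p\rangle$, let $t:=\langle r,K(p)\rangle$, where $r$ is a code of $z\mapsto K(\U_q(H\langle p,z\rangle))$ obtained from the smn-theorem.
Then $K(s)=K_2(t)$ and $H\langle s,z\rangle=\langle x,H\langle\U_q(x),z_1\rangle\rangle$, where $\langle z_0,z_1\rangle=H_2\langle t,z\rangle$ and $x=H\langle p,z_0\rangle$.
\end{itemize}
We claim that $K(s)\in\dom(g)$ and $H\langle s,z\rangle\in f^\square(s)$ for all $s\in\dom(f^\square)$ and $z\in g(K(s))$.
This follows by induction on the rank of $s$. In the second and third case, the induction hypothesis shows that $t$ is an instance of $\widehat{g}$ and $g_2$, respectively, and that $H$ translates the answers $z_i$ correctly.
Hence $f^\square\leqW g$.
\end{proof}

\section{Choice and the fixed points of infinite loops}
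\label{sec:choice}

In this section we prove Theorems~\ref{thm:choice} and~\ref{thm:gap}. We start with three intervals on which the infinite loop is constant.

\begin{prop}[Three intervals]\label{prop:intervals}
For every problem $f$ the following hold.
\begin{enumerate}
\item If $\C_2\leqW f\leqW\C_\Cantor$, then $f^\infty\equivW\C_\Cantor$.
\item If $\LPO\leqW f\leqW\C_{\IN\times\Cantor}$, then $f^\infty\equivW\Lim$. In particular, $\C_\IR^\infty\equivW\Lim$.
\item If $\SC\leqW f\leqW\C_\Baire$, then $f^\infty\equivW\C_\Baire$.
\end{enumerate}
The same holds with $\leqC$ and $\equivC$ in place of $\leqW$ and $\equivW$.
\end{prop}
\begin{proof}
By monotonicity it suffices to consider the end points. Statement (1) is contained in~\cite{Bra26} and follows from Fact~\ref{fact}, as do the lower bound in (2) and the upper bound in (3).

For the upper bound in (2), let $f$ be the following version of $\C_{\IN\times\Cantor}$. An instance is a sequence $(T_n)$ of binary trees that are not all finite, and a solution is a sequence $nx$ where $x$ is a path of $T_n$.
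We use the uniform form of the low basis theorem~\cite{JS72,BBP12}: from $r'$ and an index of an infinite $r$-computable binary tree, one can compute $\langle r,x\rangle'$ for some path $x$ of that tree.

Let $r=\langle q,p\rangle\in\dom(\step_f)$. From $r'$ we find the least $n$ such that the tree $T_n$ given by $p$ is infinite. Then we compute $\langle r,x\rangle'$ for a path $x$ of $T_n$, and from this the jump of $\U_q(nx)$.
Thus there is a computable $G$ that maps the jump of each $r\in\dom(\step_f)$ to the jump of an element of $\step_f(r)$.
For $q_0\in\dom(f^\infty)$, the iterates $G^i(q_0')$ are therefore the jumps of the terms of an infinite run. As every sequence is uniformly computable from its jump, $f^\infty\leqW\J$.

The lower bound in (3) is the observation from~\cite{AK21} that $\Sigma^1_1$-dependent choice on $\IN$ computes $\C_\Baire$.
Given an ill-founded tree and a node $w$ that lies on a path, $\SC$ finds a child of $w$ that lies on a path. Lemma~\ref{lem:program} then yields $\C_\Baire\leqW(\SC)^\infty$.
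\end{proof}

We regard a separable metrizable space $X$ as a subspace of the Hilbert cube.
An instance of $\C_X$ is a list of basic open sets that does not cover $X$, and a solution is a name of an uncovered point of $X$.
We need the following standard observation (compare~\cite{BBP12}):
\begin{equation}\label{eq:transfer}
\C_Y\leqC\C_X\quad\text{if $Y$ is a continuous image or a closed subspace of $X$.}
\end{equation}
In the first case, one pulls the given closed set back to $X$, chooses a point, and maps it to $Y$. In the second case, one adds a fixed enumeration of $X\setminus Y$ to the list.
In particular, the degree of $\C_X$ with respect to $\equivC$ depends only on the topology of $X$.

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
If $X$ is compact, then it is a continuous image of $\Cantor$ and has a closed subspace with two points. So $\C_2\leqC\C_X\leqC\C_\Cantor$ by~\eqref{eq:transfer}.

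If $X$ is $\sigma$-compact but not compact, then it is a continuous image of $\IN\times\Cantor$ and has an infinite closed discrete subspace. So $\LPO\leqW\C_\IN\leqC\C_X\leqC\C_{\IN\times\Cantor}$.

By a theorem of Hurewicz \cite[Theorem~21.18]{Kec95}, an analytic subset of the Hilbert cube that is not $\sigma$-compact has a relatively closed subset homeomorphic to $\Baire$.
Such an $X$ is also a continuous image of $\Baire$, so $\C_X\equivC\C_\Baire$. (For Polish spaces this is recorded in~\cite{BGP21}.)

Now Proposition~\ref{prop:intervals} gives the value of $\C_X^\infty$ in all three cases. In each case the parallelization of the lower bound already has this value, so $\widehat{\C_X}\equivC\C_X^\infty$.

It remains to decide when $\C_X^\infty\equivC\C_X$. This holds in the third case. It also holds for uncountable compact $X$, since $X$ then contains a copy of $\Cantor$.
If $X$ is countable and compact, then $\C_X\leqC\C_\IN$, whereas $\C_\Cantor\nleqC\C_\IN$, because for each $r$ some infinite $r$-computable binary tree has no $r$-computable path.
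In the second case the equivalence fails because $\J\nleqC\C_{\IN\times\Cantor}$ by the relativized low basis theorem.
\end{proof}

The bound $\C_X^\infty\leqW\C_{X^\IN}$ for $X\In\Baire$ from \cite[Theorem~5.1]{Bra26} is therefore, for analytic $X$ and up to an oracle, sharp exactly when $X$ is compact or not $\sigma$-compact. Indeed, $X^\IN$ contains a closed copy of $\Baire$ whenever $X$ is not compact.

We turn to the gap theorem. The next proposition is close to Pauly's description of $\UC_\Baire$ as an iteration of $\LPO$ along countable ordinals~\cite{Pau15}, see also~\cite{KMP20}.
Its proof follows the usual effective proof of Lusin's separation theorem.

\begin{prop}[Stable hull of $\LPO$]\label{prop:LPO}
If $g$ is stable and $\LPO\leqW g$, then $\UC_\Baire\leqW g$. Hence $\LPO^\square\equivW\UC_\Baire$.
\end{prop}
\begin{proof}
For a tree $S\In\IN^*$ let $S_i:=\{w:iw\in S\}$. For trees $S,T$ that are not both ill-founded, define
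\[
b(S,T):=\begin{cases}
0 & \text{if } S=\emptyset,\\
1 & \text{if } S\neq\emptyset \text{ and } T=\emptyset,\\
\max_i\min_j b(S_i,T_j) & \text{otherwise.}
\end{cases}
\]
The recursion is well-founded, since an infinite chain of recursive calls would give paths of both trees.
By induction, $b(S,T)=1$ if $S$ is ill-founded, and $b(S,T)=0$ if $T$ is ill-founded.

We show $b\leqW g$. The map $m$ that sends a binary matrix $(x_{ij})$ to $\max_i\min_jx_{ij}$ reduces to $\LPO\star\widehat{\LPO}$, and hence to $g$.
Consider the problem
\[h\langle q,t\rangle:=\{m(\U_q(z)):z\in\widehat{g}(t)\},\]
defined if $t\in\dom(\widehat{g})$ and all these $\U_q(z)$ are binary matrices. Then $h\leqW m\star\widehat{g}\leqW g$, say via $(H_0,K_0)$.

We define $H,K$ by the recursion theorem. If $S$ or $T$ is empty, then $K(S,T)$ is a fixed computable instance of $g$, and $H$ outputs $b(S,T)$.
Otherwise, let $t$ be the tuple of all $K(S_i,T_j)$, and let $q$ be a code of the function that maps a tuple $(z_{ij})$ to the matrix of the values $H\langle(S_i,T_j),z_{ij}\rangle$.
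Put $K(S,T):=K_0\langle q,t\rangle$ and $H\langle(S,T),z\rangle:=H_0\langle\langle q,t\rangle,z\rangle$.
Induction along the recursion for $b$ shows that $(H,K)$ reduces $b$ to $g$.

Finally, let $T$ be a tree with a unique path $x$. For a word $w$, let $S^w$ consist of the nodes of $T$ that are comparable with $w$, and let $T^w$ consist of those that do not extend $w$.
Exactly one of these trees is ill-founded, and $b(S^w,T^w)=1$ if and only if $w$ is a prefix of $x$.
Thus $\UC_\Baire\leqW\widehat{b}\leqW g$.
The last claim follows since $\UC_\Baire$ is above $\LPO$ and is stable by Fact~\ref{fact}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
$\UC_\Baire$ is closed under infinite loops by Fact~\ref{fact}(3). Any problem above $\LPO$ with this property is stable, so Proposition~\ref{prop:LPO} applies to it.
\end{proof}

\section{Analytic choice and \texorpdfstring{$\omega$}{omega}-models}
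\label{sec:analytic}

In this section we construct a stable problem between $\SC$ and $\C_\Baire$ that is strictly below $\C_\Baire$.
By Kleene's normal form theorem there is a total computable map $(p,x)\mapsto T(p,x)$ into the trees on $\IN$ such that the sets
\[A_p:=\{x\in\Baire:T(p,x)\text{ is ill-founded}\}\]
are universal in the following sense. For every $\Sigma^1_1$ relation $P$ there is an $e\in\IN$ with $A_{et}=\{x:P(t,x)\}$ for all $t\in\Baire$.

Let $\ZFCm$ be set theory without the power set axiom, but with collection and the well-ordering theorem.
This theory proves the scheme of countable choice, and it proves that every tree on $\IN$ has a path or a rank function.
It holds in the hereditarily countable sets, so every $p\in\Baire$ belongs to a countable $\omega$-model of it.
We identify the reals of an $\omega$-model with the corresponding elements of $\Baire$. They are closed under join and Turing reducibility.
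The words ``well-founded'' and ``ill-founded'', and hence the sets $A_p$, always refer to the real world.

\begin{defi}[Absolute choice]
The problem $\AbsC$ is given by $\AbsC(p):=A_p$. Its domain consists of all $p$ such that $A_p\cap M\neq\emptyset$ for every countable $\omega$-model $M$ of $\ZFCm$ with $p\in M$.
\end{defi}

A model $M$ need not recognize which of its elements belong to $A_p$. The next lemma shows that it can nevertheless choose from countably many such sets.
The argument is an overspill of the kind familiar from pseudo-well-orderings~\cite{Har68}.

\begin{lem}[Overspill]\label{lem:overspill}
Let $M$ be an $\omega$-model of $\ZFCm$ and let $\langle p_0,p_1,\dots\rangle\in M$. If $A_{p_n}\cap M\neq\emptyset$ for all $n$, then there is $\langle x_0,x_1,\dots\rangle\in M$ with $x_n\in A_{p_n}$ for all $n$.
\end{lem}
\begin{proof}
An ordinal of $M$ is \emph{standard} if its predecessors are well-ordered in the real world.
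The standard ordinals form an initial segment, and there is no least non-standard ordinal.
For an ordinal $\beta$ of $M$, call a tree $T\in M$ \emph{$\beta$-tall} if $M$ contains no map $T\to\beta$ that strictly decreases along proper extensions. This notion is definable in $M$. We make two observations.
\begin{itemize}
\item[(a)] If $T$ is ill-founded, then $T$ is $\beta$-tall for all standard $\beta$. This is immediate.
\item[(b)] If $T$ is $\beta$-tall for a non-standard $\beta$, then $T$ is ill-founded.
Otherwise $T$ has no path in $M$, so $M$ contains its rank function $\rho$, which satisfies $\rho(w)=\sup\{\rho(wi)+1:wi\in T\}$ in $M$.
A supremum in $M$ of standard ordinals is standard. By induction along the well-founded tree $T$, all values of $\rho$ are standard. So they lie below $\beta$, a contradiction.
\end{itemize}

Suppose first that $M$ has a non-standard ordinal. Let $P(\beta)$ be the statement, evaluated in $M$, that for every $n$ there is an $x$ such that $T(p_n,x)$ is $\beta$-tall.
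By (a) and the hypothesis, $P(\beta)$ holds for all standard $\beta$.
It also holds for some non-standard $\beta$, as otherwise the least ordinal of $M$ that fails $P$ would be a least non-standard ordinal.
For such a $\beta$, countable choice in $M$ gives a sequence $(x_n)\in M$ such that all $T(p_n,x_n)$ are $\beta$-tall. By (b), $x_n\in A_{p_n}$ for all $n$.

If all ordinals of $M$ are standard, then by (a) an ill-founded tree in $M$ has no rank function in $M$, and so it has a path in $M$.
Hence $M$ satisfies that for each $n$ there is an $x$ such that $T(p_n,x)$ has a path. Again countable choice in $M$ gives the desired sequence.
\end{proof}

\begin{prop}[Absolute choice]\label{prop:AbsC}
$\AbsC$ is stable, $\SC\leqW\AbsC\leqW\C_\Baire$, and $\C_\Baire\nleqC\AbsC$.
\end{prop}
\begin{proof}
If we code numbers as constant sequences, then the solutions of an instance of $\SC$ form a non-empty $\Sigma^1_1$ set whose elements lie in every $\omega$-model. So $\SC\leqW\AbsC$, and $\AbsC$ is pointed.
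For $p\in\dom(\AbsC)$ the set $A_p$ is non-empty, and $\C_\Baire$ finds some $x$ together with a path of $T(p,x)$. So $\AbsC\leqW\C_\Baire$.

There is an $e$ such that $A_{et}=\{\langle x_0,x_1,\dots\rangle:(\forall n)\;x_n\in A_{p_n}\}$ for all $t=\langle p_0,p_1,\dots\rangle$.
If all $p_n$ are instances of $\AbsC$, then so is $et$, by Lemma~\ref{lem:overspill}. Thus $\widehat{\AbsC}\leqW\AbsC$.

Likewise, there is an $e$ such that for all $t=\langle q,p\rangle$
\[A_{et}=\{\langle x,y\rangle:x\in A_p\cap\dom(\U_q),\ y\in A_{\U_q(x)}\}.\]
Let $t$ be an instance of $\AbsC_2$, and let $M$ be a countable $\omega$-model with $t\in M$. Then $M$ contains some $x\in A_p$. So it contains the instance $\U_q(x)$, and hence some $y\in A_{\U_q(x)}$.
Thus $et\in\dom(\AbsC)$, and $\AbsC\star\AbsC\leqW\AbsC$ follows.

Now assume that $\C_\Baire$ reduces to $\AbsC$ via $r$-computable maps.
By the Gandy basis theorem \cite[Section~III.1]{Sac90}, every non-empty $\Sigma^1_1(r)$ set has an element $m$ such that the hyperjump of $r$ is not hyperarithmetical in $\langle m,r\rangle$.
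Apply this to the set of codes of countable $\omega$-models of $\ZFCm$ that contain $r$, and let $M$ be the model coded by $m$.
Some ill-founded $r$-computable tree has no path in $M$. Otherwise, ill-foundedness of $r$-computable trees, and with it the hyperjump of $r$, would be arithmetical in $\langle m,r\rangle$.
The reduction maps this tree to an $r$-computable instance of $\AbsC$. That instance has a solution in $M$, from which the reduction computes a path in $M$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Propositions~\ref{prop:AbsC} and~\ref{prop:intervals}(3) show that $\AbsC$ is stable and that $\AbsC\lW\AbsC^\infty\equivW\C_\Baire$.
Since $\LPO\leqW\SC$, Proposition~\ref{prop:LPO} gives $\UC_\Baire\leqW\AbsC$. This reduction is strict, because $\UC_\Baire$ is closed under infinite loops and $\AbsC$ is not.
\end{proof}

In particular, $(\SC)^\square\lW(\SC)^\infty$. The subroutine in this example has infinitely many possible answers. Above $\LPO$ this cannot be avoided.

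\begin{prop}[Finitely many answers]
Let $g$ be stable with $\LPO\leqW g$. If $f\leqW g$ and $f$ takes values in a finite set $\{0,\dots,k\}$, then $f^\infty\leqW g$.
\end{prop}
\begin{proof}
We may assume that the answers of $f$ are coded as constant sequences.
Given $q_0\in\dom(f^\infty)$, the problem $\widehat{f^\diamond}\leqW g$ provides for each $n$ the word $w_n$ of answers of some run with $n$ steps from $q_0$.
The words that are prefixes of infinitely many $w_n$ form a non-empty tree without dead ends, which is decidable in the double jump of the sequence $(w_n)$.
Any path of this tree is the sequence of answers of an infinite run. So $f^\infty\leqW\J\star\J\star g\leqW g$.
\end{proof}

\section{A coding lemma}
\label{sec:coding}

In this section we prepare the proof of Theorem~\ref{thm:main}(1). The idea is as follows.
Suppose that a reduction computes a chain $\Phi_0(x)\lT\Phi_1(x)\lT\dots$ from every solution $x$ of some instance.
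We choose a part of $x$ in such a way that $\Phi_0(x)$ computes it, move this part into the oracle, and continue with $\Phi_1$.
For an instance of $f^\square$, all of $x$ is used up after finitely many steps, and then the chain cannot rise any further.

The coding uses Spector's splitting technique~\cite{Spe56} and a fusion similar to the one in iterated perfect set forcing~\cite{BL79}.
Splittings that agree on a component have also been used by Uftring~\cite{Uft26} to separate compositional products of the G\"odel problem.

We first need notation for the parts of a nested tuple.
A \emph{block} is a residue class of $\IN$ modulo a power of $2$. A \emph{region} is a finite, possibly empty, union of blocks. Regions are closed under Boolean operations.
If $E=\{n_0<n_1<\dots\}$ is a block, we put
\[E_k:=\{n_{2^k(2j+1)-1}:j\in\IN\}.\]
The sets $E_k$ are blocks that partition $E$. We use the notations $E_{<m}$, $E_{\leq m}$ and $E_{\geq m}$ for the corresponding unions.
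The first two are regions, and $E_{\geq m}$ is a block with $(E_{\geq m})_k=E_{m+k}$.

For a region $D$, let $2^D$ be the set of functions $D\to\{0,1\}$.
For $S\In\Baire$ and a block $E$ as above, let $S^E$ be the set of all $x\in2^E$ with $(x(n_j))_{j\in\IN}\in S$.
Under this identification, the components of a pair lie on $E_0$ and $E_{\geq1}$, and the $k$-th component of an infinite tuple lies on $E_k$.
For a partial function $c:\In D\to\{0,1\}$, let $[c]$ be the set of its extensions in $2^D$.

\begin{defi}[Conditions]
Let $p\in\Baire$. A \emph{$p$-condition} on a region $D$ is a $p$-computable partial function $c:\In D\to\{0,1\}$ with $p$-decidable domain such that for every block $B\In D$:
\begin{itemize}
\item[(C1)] $B\not\In\dom(c)$,
\item[(C2)] $p\leqT x|_B$ for all $x\in[c]$.
\end{itemize}
A set $S\In2^D$ is \emph{rich} if $S\cap[c]\neq\emptyset$ for every $p$ and every $p$-condition $c$ on $D$.
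\end{defi}

A block contains infinitely many disjoint blocks, so (C1) implies that $B\setminus\dom(c)$ is infinite.
Hence every \emph{finite extension} of a $p$-condition, obtained by adding finitely many values, is a $p$-condition.
So is every restriction of a $p$-condition to a smaller region.

\begin{lem}[Changing the oracle]\label{lem:oracle}
Let $c$ be a $p$-condition on $D$ and let $p\leqT q$.
\begin{enumerate}
\item If $D\neq\emptyset$, then there is an $x\in[c]$ with $x\equivT q$.
\item Let $d:\In D\to\{0,1\}$ be a $q$-computable extension of $c$ whose domain is $p$-decidable and contains no block. Then $d$ extends to a $q$-condition on $D$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $q\in\Cantor$.

(1) Write $q$ on the positions outside $\dom(c)$. The result $x$ is $q$-computable. It computes $p$ by (C2), hence $\dom(c)$, and hence $q$.

(2) Let $(G_i)$ be a computable list of the blocks in $D$. Visit each $i$ infinitely often. At each visit pick two elements of $G_i\setminus\dom(d)$ that are larger than all elements picked before, and put the first one into a set $A_i$.
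The sets $A_i$ are infinite, pairwise disjoint and uniformly $p$-decidable, and their union is $p$-decidable.
Extend $d$ by writing $q$ along each $A_i$. The second elements remain unassigned, which gives (C1).
If $x$ extends the result, then $x|_{G_i}$ computes $p$ because $x\in[c]$. So it computes $A_i$, and hence $q$.
\end{proof}

The empty function is a $p$-condition for computable $p$. So by (2) there are $q$-conditions on $D$ for every $q$.

Let $c$ be a $p$-condition on $D$ and let $\Phi:\In2^D\to\Baire$ be computed by a fixed machine with oracle $p$.
For a finite extension $d$ of $c$, we say that $\Phi(d)(n)$ \emph{converges} if the computation of the $n$-th value halts and reads only positions in $\dom(d)$.
Two finite extensions $e_0,e_1$ \emph{split} if $\Phi(e_0)(n)$ and $\Phi(e_1)(n)$ converge and differ for some $n$.
For $F\In D$, they form an \emph{$F$-splitting} if, in addition, they agree at all positions in $F$ at which both are defined.
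We say that $F$-splittings are \emph{dense above $c$} if every finite extension of $c$ has two finite extensions that form an $F$-splitting.

\begin{lem}[Coding]\label{lem:coding}
Let $c$ be a $p$-condition on $D$, and let $\Phi$ be $p$-computable and defined on $W\cap[c]$ for some rich $W\In 2^D$.
Let $E\In D$ be a block, and let $F_0\In F_1\In\dots\In E$ be a computable sequence of regions such that $F_s$-splittings are dense above $c$ for each $s$.
Then there are
\begin{itemize}
\item a $p$-computable injective sequence of positions $a_s\in E_{\leq s}\setminus\dom(c)$ whose range $A$ is $p$-decidable and meets every block in $E$,
\item a $p$-decidable set $R\In D\setminus E$ that meets every block in $D\setminus E$, and
\item for each $u\in\Cantor$, a $\langle p,u\rangle$-computable extension $c_u$ of $c$ with domain $D\setminus R$,
\end{itemize}
such that the following hold for all $u$ and $s$:
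\begin{enumerate}
\item $c_u(a_s)=u(s)$,
\item the restriction of $c_u$ to $F_s\setminus A$ depends only on $u(0),\dots,u(s-1)$,
\item $u\leqT\langle p,\Phi(x)\rangle$ for all $x\in[c_u]\cap\dom(\Phi)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $W$ is rich, for each $n$ every finite extension of $c$ has a finite extension $e$ such that $\Phi(e)(n)$ converges.
Every block in $E$ meets some $E_k$, and the intersection is a block. So there is a computable list of blocks $G_s\In E_{\leq s}$ such that every block in $E$ contains some $G_s$.

At the beginning of stage $s$ we have finite extensions $c_w$ of $c$, one for each binary word $w$ of length $s$, all with the same domain.
We also have a finite set $R_s\In D\setminus E$ of reserved positions outside this domain. We start with $c$ and $R_0=\emptyset$. Stage $s$ has three steps.

\emph{Step 1.} Choose $a_s\in G_s$ outside the common domain, and put $d_{wi}:=c_w\cup\{(a_s,i)\}$ for $i\in\{0,1\}$.
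If $D\neq E$, obtain $R_{s+1}$ by adding to $R_s$ an unassigned position from the $s$-th block in $D\setminus E$. Otherwise let $R_{s+1}=\emptyset$.

\emph{Step 2.} Go through all pairs of distinct words $w,w'$ of length $s+1$ and all pairs of functions $v,v':R_{s+1}\to\{0,1\}$. For each of these finitely many choices, do the following.

Search for an $F_s$-splitting $e_0,e_1$ that extends $d_w\cup v$, and let $n$ be an argument at which it splits.
Let $h$ be the restriction of $e_0\cup e_1$ to $F_s\setminus\dom(d_w)$. This is a finite function, and its domain is disjoint from that of $d_{w'}\cup v'$.
Search for a finite extension $e'$ of $d_{w'}\cup v'\cup h$ such that $\Phi(e')(n)$ converges, and choose $i$ with $\Phi(e_i)(n)\neq\Phi(e')(n)$.
Now extend all the functions $d_{w''}$ to the finite set of new positions
\[N:=(\dom(e_i)\cup\dom(e'))\setminus(\dom(d_w)\cup R_{s+1}).\]
For $d_w$ use the value of $e_i$ where it is defined, and the value of $e'$ elsewhere on $N$. For all other words use the value of $e'$ where it is defined, and the value of $e_i$ elsewhere on $N$.

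Afterwards $d_w\cup v$ and $d_{w'}\cup v'$ split, and all functions still have a common domain disjoint from $R_{s+1}$.
Since $e'$ extends $h$, all functions have received the same values on $N\cap F_s$.

\emph{Step 3.} In all $d_w$, assign the value $0$ to the least position of $D$ that is neither assigned nor reserved. Let $c_w$ be the result.

All searches terminate, and the construction is $p$-computable. Let $R:=\bigcup_sR_s$, and let $c_u$ be the union of the $c_w$ over the prefixes $w$ of $u$.
By Step 3, every position is eventually assigned or reserved. So $A$ and $R$ are $p$-decidable and $\dom(c_u)=D\setminus R$. Step 1 ensures that $A$ and $R$ meet the required blocks and that (1) holds.

For (2), consider a position in $F_s\setminus A$. If it is assigned before stage $s$, then its value depends only on $u(0),\dots,u(s-1)$.
If it is assigned at a stage $j\geq s$, then it lies in $F_j$, and its value does not depend on $u$ at all.

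For (3), let $x\in[c_u]\cap\dom(\Phi)$, and let $w$ be the prefix of $u$ of length $s+1$.
Call a word $w'$ of length $s+1$ \emph{refuted} if for every $v':R_{s+1}\to\{0,1\}$ there is an $n$ such that $\Phi(c_{w'}\cup v')(n)$ converges and differs from $\Phi(x)(n)$.
This property is computably enumerable in $\langle p,\Phi(x)\rangle$, uniformly in $w'$.
Since $x$ extends $c_w\cup x|_{R_{s+1}}$, the word $w$ is not refuted. By Step 2, every other word of that length is refuted.
So we can compute $w$ by waiting until only one word is left.
\end{proof}

\section{Loops on Turing degrees}
\label{sec:degrees}

In this section we show that a property of solution sets that excludes increasing chains is preserved by the rules for $f^\square$.
Let $E,D'$ be disjoint regions, let $S\In2^E$, and let $T_x\In2^{D'}$ for $x\in S$. The \emph{sum} of these sets is
\[\textstyle\sum_{x\in S}T_x:=\{x\cup y:x\in S,\ y\in T_x\}\In2^{E\cup D'}.\]
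Sums of rich sets are rich, since conditions restrict to conditions.
For $W\In2^D$, a region $E\In D$ and $z\in2^E$, we write $W_z:=\{y\in2^{D\setminus E}:z\cup y\in W\}$ for the \emph{section} of $W$ at $z$.

\begin{defi}[Tame and harmless sets]
A \emph{ladder} on $W\In2^D$ consists of an oracle $p$, a $p$-condition $c$ on $D$, and $p$-computable functions $\Phi_0,\Phi_1,\dots$ that are defined on $W\cap[c]$ and satisfy
\[p\lT\Phi_0(x)\lT\Phi_1(x)\lT\dots\quad\text{for all }x\in W\cap[c].\]
The set $W$ is \emph{tame} if it is rich and has no ladder.
A set $S\In2^E$ is \emph{harmless} if $\sum_{x\in S}T_x$ is tame for every region $D'$ disjoint from $E$ and every family of tame sets $T_x\In2^{D'}$.
\end{defi}

The one-point set $2^\emptyset$ is tame, because the value of $\Phi_0$ on it is $p$-computable. Hence harmless sets are tame.
Supersets of harmless sets are harmless.
Since sums are associative, a sum $\sum_{x\in S}S_x$ is harmless whenever $S$ and all $S_x$ are.

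\begin{lem}[Absorption]\label{lem:absorption}
Let $W\In2^D$ be rich, let $p,c,(\Phi_n)$ be a ladder on $W$, and put $\Phi:=\Phi_0$.
\begin{enumerate}
\item $\emptyset$-splittings for $\Phi$ are dense above $c$.
\item If $(c_u)$ is obtained from Lemma~\ref{lem:coding} for $\Phi$, $c$ and a block $E\In D$, then for no $u$ is the section of $W$ at $c_u|_E$ tame.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that no two finite extensions of some finite extension $d$ of $c$ split. Choose $x\in W\cap[d]$.
Then $p$ computes $\Phi(x)(n)$ by searching for any finite extension of $d$ on which this computation converges. This contradicts $p\lT\Phi(x)$.

(2) Let $z:=c_u|_E$ and $q:=\langle p,u\rangle$. The restriction of $c_u$ to $D\setminus E$ is a $q$-computable extension of $c|_{D\setminus E}$. Its domain $D\setminus(E\cup R)$ is $p$-decidable and contains no block.
By Lemma~\ref{lem:oracle}(2) it extends to a $q$-condition $c'$ on $D\setminus E$.

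Let $y\in W_z\cap[c']$ and $x:=z\cup y$. Then $x\in W\cap[c_u]$.
We have $p\leqT\Phi_0(x)$, so Lemma~\ref{lem:coding}(3) gives $q\leqT\Phi_0(x)$. Therefore
\[q\lT\Phi_1(z\cup y)\lT\Phi_2(z\cup y)\lT\dots\]
The functions $y\mapsto\Phi_{n+1}(z\cup y)$ are $q$-computable. Together with $q$ and $c'$ they form a ladder on $W_z$.
\end{proof}

The next two propositions deal with a single call and with infinitely many parallel calls, respectively.

\begin{prop}[Cofinal sets]\label{prop:cofinal}
Let $\mathcal{C}$ be a cofinal set of Turing degrees and let $E$ be a block. Then $S:=\{x\in2^E:\deg(x)\in\mathcal{C}\}$ is harmless.
\end{prop}
\begin{proof}
The set $S$ is rich by Lemma~\ref{lem:oracle}(1). Let $W=\sum_{x\in S}T_x$ with tame $T_x$. Then $W$ is rich. Suppose that $p,c,(\Phi_n)$ is a ladder on $W$.
By Lemma~\ref{lem:absorption}(1), we can apply Lemma~\ref{lem:coding} to $\Phi_0$ and $E$ with $F_s=\emptyset$.

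Choose $u\in\Cantor$ with $p\leqT u$ and $\deg(u)\in\mathcal{C}$, and let $z:=c_u|_E$. Then $z\leqT u$.
Conversely, $z$ computes $p$ by (C2), hence the sequence $(a_s)$, and hence $u$.
So $z\in S$, and $W_z=T_z$ is tame. This contradicts Lemma~\ref{lem:absorption}(2).
\end{proof}

\begin{prop}[Infinite tuples]\label{prop:tuples}
Let $E$ be a block, and let $S\In2^E$ have the following properties.
\begin{itemize}
\item[(a)] For every $p$ there are sets $V_k\In2^{E_k}$ such that $V_k$ meets $[d]$ for every $p$-condition $d$ on $E_k$, and $\bigcup_kx_k\in S$ whenever $x_k\in V_k$ for all $k$.
\item[(b)] For every $m\geq1$, the set of all $z\in2^{E_{\geq m}}$ with harmless section $S_z$ is rich.
\end{itemize}
Then $S$ is harmless.
\end{prop}
\begin{proof}
By (a), $S$ is rich. Let $W=\sum_{x\in S}T_x\In2^D$ with tame $T_x$. Then $W$ is rich. Suppose that $p,c,(\Phi_n)$ is a ladder on $W$, and let $\Phi:=\Phi_0$.

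\emph{Case 1: $E_{\leq s}$-splittings are dense above $c$ for every $s$.}
Apply Lemma~\ref{lem:coding} to $E$ with $F_s=E_{\leq s}$, and take the sets $V_k$ for $p$ from (a).
We choose $x_k\in V_k$ by recursion on $k$, and we put $u(s):=x_k(a_s)$ for all $s$ with $a_s\in E_k$.

Suppose that $x_0,\dots,x_{k-1}$ have been chosen. Since $a_s\in E_{\leq s}$, the values $u(0),\dots,u(k-1)$ are already determined.
By Lemma~\ref{lem:coding}(2), so is the restriction $d_k$ of $c_u$ to $E_k\setminus A$.
It depends on only finitely many bits of $u$, so it is $p$-computable. It extends $c|_{E_k}$, and its domain is $p$-decidable and contains no block.
So $d_k$ is a $p$-condition on $E_k$, and we can choose $x_k\in V_k\cap[d_k]$.

In the end, $z:=c_u|_E=\bigcup_kx_k$ belongs to $S$. So $W_z=T_z$ is tame, which contradicts Lemma~\ref{lem:absorption}(2).

\emph{Case 2: for some $m\geq1$, some finite extension of $c$ has no two finite extensions that form an $E_{<m}$-splitting.}
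We replace $c$ by this finite extension, which again gives a ladder.
We claim that $E_{\geq m}$-splittings are dense above $c$.

Let $d$ be a finite extension of $c$. By Lemma~\ref{lem:absorption}(1), it has finite extensions $e_0,e_1$ that split at some $n$.
Since $W$ is rich, there is a finite extension $e$ of
\[e_1|_{E_{<m}}\cup e_0|_{D\setminus E_{<m}}\]
such that $\Phi(e)(n)$ converges.
On $E_{<m}$ the functions $e$ and $e_1$ agree wherever both are defined, so they do not split. Thus $\Phi(e)(n)=\Phi(e_1)(n)\neq\Phi(e_0)(n)$.
Since $e$ and $e_0$ agree on $E_{\geq m}$ wherever both are defined, they form an $E_{\geq m}$-splitting that extends $d$. This proves the claim.

Now apply Lemma~\ref{lem:coding} to the block $E_{\geq m}$, with $F_s=E_{\geq m}$ for all $s$.
By Lemma~\ref{lem:coding}(2) for $s=0$, the restriction of $c_u$ to $E_{\geq m}\setminus A$ does not depend on $u$. As in Case 1, it is a $p$-condition on $E_{\geq m}$.
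By (b) it has an extension $z\in2^{E_{\geq m}}$ such that $S_z$ is harmless.
For $u(s):=z(a_s)$ we have $z=c_u|_{E_{\geq m}}$, and the section $W_z=\sum_{y\in S_z}T_{y\cup z}$ is tame. Again this contradicts Lemma~\ref{lem:absorption}(2).
\end{proof}

We call a problem $f$ \emph{harmless} if $f(p)^E$ is harmless for all $p\in\dom(f)$ and all blocks $E$.

\begin{thm}[Harmless problems]\label{thm:harmless}
The following hold.
\begin{enumerate}
\item All cofinal problems are harmless, and so is $\TDDEC$.
\item If $f$ is harmless, then $f^\square$ is harmless.
\item If $f$ is harmless, then $\TDINC\nleqC f$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) For cofinal problems this is Proposition~\ref{prop:cofinal}. For $S=\TDDEC(r)^E$ we verify the hypotheses of Proposition~\ref{prop:tuples}.

Given $p$, choose a strictly decreasing sequence of Turing degrees above $\langle p,r\rangle$. The tails of a sequence that is computably independent over $\langle p,r\rangle$, each joined with $\langle p,r\rangle$, provide one.
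Let $V_k$ consist of the elements of $2^{E_k}$ that have the $k$-th of these degrees. By Lemma~\ref{lem:oracle}(1), these sets satisfy (a).

The same argument shows that $\TDDEC(r)^{E_{\geq m}}$ is rich. For $z$ in this set, $S_z$ consists of all $x_0\cup\dots\cup x_{m-1}$ with $x_k\in2^{E_k}$ and
\[z|_{E_m}\lT x_{m-1}\lT\dots\lT x_0.\]
Taking the components in the order $x_{m-1},\dots,x_0$, we see that $S_z$ is an iterated sum of sets to which Proposition~\ref{prop:cofinal} applies. So $S_z$ is harmless, and (b) holds.

(2) We show by induction on the rank of $s\in\dom(f^\square)$ that $f^\square(s)^E$ is harmless for all blocks $E$. For rule (S1) this is the hypothesis.

For rule (S2) and $s=1\langle p_0,p_1,\dots\rangle$, the sets $V_k:=f^\square(p_k)^{E_k}$ are harmless by the induction hypothesis, and hence rich. This gives (a) in Proposition~\ref{prop:tuples}.
The set of all $z=\bigcup_{k\geq m}x_k$ with $x_k\in V_k$ is rich as well. The section of $f^\square(s)^E$ at any such $z$ is the product of $V_0,\dots,V_{m-1}$, which is an iterated sum of harmless sets. This gives (b).

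For rule (S3) and $s=2\langle q,p\rangle$, the set $f^\square(s)^E$ is the sum of the sets $f^\square(\U_q(x))^{E_{\geq1}}$ over $x\in f^\square(p)^{E_0}$, where $x$ is read as a sequence. All these sets are harmless by the induction hypothesis, and hence so is their sum.

(3) Suppose that $p$-computable maps $H,K$ reduce $\TDINC$ to $f$. We use $p$ itself as the instance of $\TDINC$.
Let $c$ be a $p$-condition on the block $\IN$, and let $\Phi_n(x)$ be the $n$-th component of $H\langle p,x\rangle$.
Then $p,c,(\Phi_n)$ is a ladder on the set $f(K(p))\cap\Cantor$. But this set is harmless, and hence tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Part (1) is immediate from Theorem~\ref{thm:harmless}.
The problem $\NON$ is pointed and cofinal. So $\NON^\square$ is stable, and
\[\TDINC\equivW\NON^\infty\leqW(\NON^\square)^\infty,\qquad\text{whereas}\qquad\TDINC\nleqW\NON^\square.\]
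Hence $\NON^\square$ is not closed under infinite loops.
Weak K\H{o}nig's lemma finds a diagonally non-computable function relative to the input, so $\NON\leqW\C_\Cantor$. Then $\NON^\square\leqW\C_\Cantor$ by Proposition~\ref{prop:hull}.
This reduction is strict, since $\C_\Cantor$ is closed under infinite loops.
\end{proof}

This counterexample lies at the bottom of the effectively discontinuous stable problems.
The discontinuity problem $\DIS$ is the least computably discontinuous problem~\cite{Bra23}, and $\widehat{\DIS}\equivW\NON$~\cite{Bra21}.
So $\NON^\square$ is the least stable problem above $\DIS$, and already this problem fails to be closed under infinite loops.

The same reasoning applies to every cofinal problem above $\NON$.

\begin{cor}[Cofinal problems]\label{cor:cofinal}
Let $f$ be pointed and cofinal with $\NON\leqC f$. Then $f^\infty\nleqC f^\square$. In particular, $\widehat{f^\diamond}\lW f^\infty$, and $f^\square$ is stable but not closed under infinite loops.
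\end{cor}
\begin{proof}
We have $\TDINC\equivW\NON^\infty\leqC f^\infty\leqW(f^\square)^\infty$, while $\TDINC\nleqC f^\square$ and $\widehat{f^\diamond}\leqW f^\square$.
\end{proof}

Examples are the problems of finding a degree that is PA over the input, that computes a diagonally non-computable function relative to the input, or that computes the jump of the input.
Thus the problem $\PA$, the degree version of weak K\H{o}nig's lemma, behaves quite differently from weak K\H{o}nig's lemma itself.

We close with a complete answer to \cite[Question~1.2]{Bra26}, up to an oracle, for a class that contains these examples. Let $\DD$ be the set of Turing degrees, represented by $\deg$.

\begin{cor}[Dichotomy]\label{cor:dichotomy}
Let $f:\DD\mto\DD$ be total. Suppose that each $f(a)$ is upward closed, that $f(b)\In f(a)$ whenever $a\leq b$, and that $\{p:\deg(p)\in f(\deg(p))\}$ is Borel.
Then the following are equivalent:
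\begin{enumerate}
\item $f$ has a continuous realizer,
\item $f^\infty\equivC\widehat{f^\diamond}$,
\item $f^\infty\leqC f^\square$.
\end{enumerate}
\end{cor}
\begin{proof}
If (1) holds, then $f\equivC\id$, so $\id\leqW\widehat{f^\diamond}\leqW f^\infty\leqC\id$, which gives (2). By Proposition~\ref{prop:hull}, (2) implies (3).

Assume (3). By Martin's cone theorem and Borel determinacy~\cite{Mar68,Mar75}, every Borel set of Turing degrees contains a cone or is disjoint from a cone.
So there is an $r$ such that either $a\in f(a)$ for all $a\geq\deg(r)$, or $a\notin f(a)$ for all $a\geq\deg(r)$.

In the second case, no element of $f(\deg\langle p,r\rangle)$ lies below $\deg(p)$, because this set is upward closed. Hence $\NON\leqC f$. Since $f$ is cofinal, this contradicts Corollary~\ref{cor:cofinal}.
So the first case holds. Then $\deg\langle p,r\rangle\in f(\deg\langle p,r\rangle)\In f(\deg(p))$ for all $p$, and $p\mapsto\langle p,r\rangle$ is a continuous realizer of $f$.
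\end{proof}

\end{document}
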